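\documentclass[a4paper,11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmet}[1]{\prod\nolimits^{\mathrm{met}}_{#1}}
\newcommand{\palg}[1]{\prod\nolimits^{\mathrm{alg}}_{#1}}

\title[A short proof of the Alekseev--Thom theorem]{A short proof of the Alekseev--Thom theorem on universal sofic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

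\begin{abstract}
We give a short proof that universal sofic groups fall into at least $2^{\aleph_0}$ isomorphism classes. Apart from \L o\'s's theorem, it uses only that the alternating groups are expanders.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A countable group is sofic, in the sense of Gromov \cite{Gro} and Weiss \cite{Wei}, exactly when it embeds into a metric ultraproduct of the groups $\Sym(n)$ with their normalized Hamming metrics $d_n$. Elek and Szab\'o \cite{ES} proved this for every non-principal ultrafilter, and these ultraproducts are therefore called \emph{universal sofic groups}. Thomas \cite{Tho} showed that they have $2^{2^{\aleph_0}}$ isomorphism types if the continuum hypothesis fails, and conjectured that they have $2^{\aleph_0}$ if it holds. Alekseev and Thom \cite[Theorem 1.1]{AT24} settled the conjecture by proving the following in ZFC.

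\begin{theorem}[Alekseev--Thom]\label{thm:intro}
There is a family of $2^{\aleph_0}$ non-principal ultrafilters $\U$ on $\mathbb N$ for which the groups $\pmet{\U}(\Sym(n),d_n)$ are pairwise non-isomorphic.
\end{theorem}

The purpose of this note is to give a short proof. It also yields the two sharper statements of their paper. Theorem~\ref{thm:main} below contains \cite[Theorem 5.6]{AT24}, now with no restriction on the ultrafilters, and Corollary~\ref{cor:theories} gives continuum many theories, as in \cite[Remark 5.7]{AT24}.

The original proof uses a Kazhdan group with many alternating quotients \cite{BK}, the theorems of Kun \cite{Kun} and Kun--Thom \cite{KT} on sofic approximations of Kazhdan groups, and the stability theorem of Becker--Chapman \cite{BC}. It also needs the Felgner--Wilson description of simple groups \cite{Wil} and the classification of finite simple groups. We use none of these. Our one substantial input is Kassabov's theorem \cite{Kas} that the alternating groups are expanders, on which Thomas's work already relied.

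Several ideas below come from earlier work. The plan of recovering the left-right action of an alternating group, and then comparing its order with the degree, is that of \cite{AT24}. The computation of the centralizer of an expander is due to Thomas \cite[Theorem 2.2]{Tho}. Transporting a group together with a bound on the distance to it is an instance of definability in continuous logic \cite{BBHU}. De Bondt and Thom \cite{DT} apply this to regular actions in their study of automorphisms of universal sofic groups, and they present separated definable sets as ultraproducts. For matrix ultraproducts, Ando and Goldbring \cite{AG} recover information on the dimension from a definable group and a commuting conjugate of it. Alekseev and Thom \cite{AT26} do so from regular actions of $\mathrm{PSL}_2(2^r)$. Our main contribution is the counting argument of Proposition~\ref{prop:count}, which makes a stability theorem unnecessary. The other steps are reduced to forms that have short direct proofs.

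The argument runs as follows. Let finite groups with expanding generators act on themselves. In the metric ultraproduct, the left translations form a discrete subgroup $H$, and the distance from any element to $H$ is bounded linearly by its commutators with finitely many right translations. An isomorphism onto another universal sofic group is bi-Lipschitz, so this bound survives. It forces the image of $H$ to be an algebraic ultraproduct of finite groups $H_j$. Ergodicity survives as well. Two commuting transitive permutation groups are regular, and an averaged version of this fact shows that $|H_j|$ is asymptotic to the degree of the ambient symmetric group. If we start with alternating groups, the $H_j$ are alternating too. Since factorials are far apart, the degree tells us which ones they are.

\section{Metric ultraproducts}

\subsection{Notation}

For a finite non-empty set $X$, let $\mu$ be the uniform probability measure on $X$, and put $d(g,h)=\mu\{x\mid gx\neq hx\}$ for $g,h\in\Sym(X)$. Let $\U$ be an ultrafilter on an arbitrary index set, and let $X_i$ be finite sets with $|X_i|\to\infty$. Limits, the symbol $o(1)$ and the words ``almost all'' refer to the ultrafilter. The metric ultraproduct
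\[
\cS=\pmet{\U}\Sym(X_i)
\]
is the quotient of $\prod_i\Sym(X_i)$ by the families with $d(g_i,1)\to0$. It carries the bi-invariant metric $d([g_i],[h_i])=\lim d(g_i,h_i)$, and we write $\|g\|=d(g,1)$.

The algebraic ultraproduct $\palg{\U}G_i$ identifies two families if they agree for almost all $i$. By \L o\'s's theorem, a first order formula with parameters holds in it if and only if it holds in almost all $G_i$.

\begin{definition}
A finite tuple $S$ in $\cS$ is ergodic if, for all sets $B_i\subseteq X_i$ with $\mu(s_iB_i\triangle B_i)\to0$ for every $s=[s_i]\in S$, we have $\lim\mu(B_i)\in\{0,1\}$.
\end{definition}

\subsection{Isomorphisms of metric ultraproducts}

Let $\theta\colon\cS\to\mathcal T$ be an isomorphism of abstract groups between two such ultraproducts. The next two lemmas are weak forms of facts proved for automorphisms by P\u aunescu \cite{Pau} and by Hayes and Kunnawalkam Elayavalli \cite{HKE}. As in \cite{Pau}, we use products of conjugacy classes, but only classes of involutions are needed.

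\begin{lemma}\label{lem:metric}
We have $\|\theta(b)\|=\|b\|$ for every involution $b\in\cS$, and $\frac12\|g\|\leq\|\theta(g)\|\leq2\|g\|$ for every $g\in\cS$.
\end{lemma}

\begin{proof}
An involution of $\cS$ is represented by products of disjoint transpositions: discard all longer cycles from any representative. Hence involutions of equal norm are conjugate, and every norm in $(0,1]$ occurs. We claim that, for involutions $a,b$ and an integer $N\geq1$,
\begin{equation}\label{eq:cover}
b\text{ is a product of $2N$ conjugates of }a
\quad\Longleftrightarrow\quad \|b\|\leq2N\|a\|.
\end{equation}
The forward implication is the triangle inequality. For the converse, distributing the transpositions of $b$ evenly among $N$ factors reduces us to $N=1$. Pair up the transpositions of $b$, and factor each pair in one of the two ways
\[
(1\,2)(3\,4)=(1\,2)\cdot(3\,4)=(1\,3)(2\,4)\cdot(1\,4)(2\,3).
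\]
Mixing the two in a suitable proportion writes $b$ as a product of two involutions with any prescribed common norm in $[\|b\|/2,\|b\|]$. Multiplying both factors by the same involution, supported off the support of $b$, gives any common norm in $[\|b\|,1]$. In particular the norm $\|a\|$ can be achieved, which proves \eqref{eq:cover}.

Thus $\theta$ preserves the least admissible $N$ and its maximum over $b$, which are
\[
N(a,b)=\left\lceil\frac{\|b\|}{2\|a\|}\right\rceil
\quad\text{and}\quad
N(a)=\left\lceil\frac{1}{2\|a\|}\right\rceil.
\]
Since $N(a,b)/N(a)\to\|b\|$ as $N(a)\to\infty$, it preserves $\|b\|$.

Finally, a cycle is a product of two reflections of its support. So every $g\in\cS$ can be written as $g=ab$ with $a^2=b^2=1$ and $\|a\|,\|b\|\leq\|g\|$. This gives $\|\theta(g)\|\leq2\|g\|$, and the same applies to $\theta^{-1}$.
\end{proof}

\begin{lemma}\label{lem:ergodic}
A finite tuple $S$ is ergodic if and only if $\theta(S)$ is ergodic.
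\end{lemma}

\begin{proof}
By Lemma~\ref{lem:metric}, it suffices to show that $S$ fails to be ergodic exactly when there are involutions $a,b$ with $\|a\|+\|b\|=1$ such that $a\cdot sbs^{-1}$ is an involution of norm $1$ for all $s\in S\cup\{1\}$.

Given asymptotically invariant sets $B_i$ with $0<\lim\mu(B_i)<1$, take involutions $b_i$ and $a_i$ whose supports are $B_i$ and $X_i\setminus B_i$, up to one point each. They represent suitable $b$ and $a$. Conversely, given $a$ and $b$, let $B_i$ be the support of $b_i$. The equality $\|a\cdot sbs^{-1}\|=1=\|a\|+\|sbs^{-1}\|$ forces $s_iB_i$ to be the complement of the support of $a_i$, up to measure $o(1)$. As this includes $s=1$, the sets $B_i$ are asymptotically invariant, and $\lim\mu(B_i)=\|b\|\in(0,1)$.
\end{proof}

\section{Applications of expansion}

\subsection{The left-right action}

We say that finite groups $G_i$ form an \emph{expander family} if there are $r\in\mathbb N$ and $c>0$ such that each $G_i$ contains an $r$-tuple $S_i$ with
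\begin{equation}\label{eq:expander}
\sum_{s\in S_i}\mu(sB\triangle B)\geq c\,\mu(B)
\qquad\text{for all }B\subseteq G_i\text{ with }\mu(B)\leq\tfrac12.
\end{equation}

\begin{theorem}[Kassabov, {\cite[Theorem 2]{Kas}}]\label{thm:kassabov}
The alternating groups $\Alt(k)$, $k\in\mathbb N$, form an expander family.
\end{theorem}

The following definition lists what we need to know about the action of an expander family on itself.

\begin{definition}
A subgroup $H\leq\cS$ is rigid if there are a finite tuple $S$ in $H$, an element $\iota\in\cS$ and constants $\delta,K>0$ with the following properties, where $h'=\iota h\iota^{-1}$.
\begin{enumerate}[\rm(R1)]
\item Distinct elements of $H$ are at distance greater than $\delta$.
\item We have $gh'=h'g$ for all $g,h\in H$.
\item For every $\pi\in\cS$ there is $h\in H$ with $d(\pi,h)\leq K\sum_{s\in S}d(\pi s',s'\pi)$.
\item The tuple $S$ is ergodic.
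\end{enumerate}
\end{definition}

By Lemmas~\ref{lem:metric} and~\ref{lem:ergodic}, \emph{an isomorphism maps rigid subgroups to rigid subgroups}, with constants $\delta/2$ and $4K$. The estimate in the next proof is Thomas's \cite{Tho}.

\begin{lemma}\label{lem:regular}
Let $(G_i)$ be an expander family with $|G_i|\to\infty$. The left translations form a rigid subgroup of $\pmet{\U}\Sym(G_i)$, isomorphic to $\palg{\U}G_i$.
\end{lemma}

\begin{proof}
Identify $G_i$ with its group of left translations. Distinct translations are at distance $1$, which gives the isomorphism and (R1). Let $\iota_i(x)=x^{-1}$. Conjugation by $\iota_i$ exchanges left and right translations, so (R2) holds. Let $S$ be the tuple represented by the $S_i$. Applying \eqref{eq:expander} to a set or its complement gives (R4).

For (R3), after conjugating by $\iota_i$, it suffices to show that each $\pi\in\Sym(G_i)$ is within distance $\frac2c\sum_{s\in S_i}d(\pi s,s\pi)$ of a right translation $\rho_h\colon x\mapsto xh$. Partition $G_i$ into the sets $B_h=\{x\mid\pi(x)=xh\}$, and let $B_{h_0}$ be a largest one. All other parts have measure at most $\frac12$. The points $x$ and $sx$ lie in the same part exactly when $\pi(sx)=s\pi(x)$. Therefore
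\[
c\,d(\pi,\rho_{h_0})=c\sum_{h\neq h_0}\mu(B_h)
\leq\sum_{s\in S_i}\sum_h\mu(sB_h\triangle B_h)
=2\sum_{s\in S_i}d(\pi s,s\pi).\qedhere
\]
\end{proof}

\subsection{Finite models of rigid subgroups}

For the rest of this section, fix a rigid subgroup $H\leq\cS$ with data $S,\iota,\delta,K$. We first prove the special case that we need of a general principle on separated definable sets; compare \cite[Appendix A]{DT}.

\begin{lemma}\label{lem:model}
There are sets $H_i\subseteq\Sym(X_i)$ with pairwise distances greater than $\delta$, and operations $*$ on them, such that almost all $(H_i,*)$ are groups and $(h_i)\mapsto[h_i]$ induces an isomorphism $\palg{\U}(H_i,*)\to H$.
\end{lemma}

\begin{proof}
Put $\Delta(\pi)=\sum_{s\in S}d(\pi s',s'\pi)$. By (R2) and (R3), the zero set of $\Delta$ is $H$. Fix representatives of the elements $s'$ and define $\Delta_i$ on $\Sym(X_i)$ by the same formula. For $\pi\in\Sym(X_i)$, let $p_i(\pi)$ be a permutation $\sigma$ minimizing $d(\pi,\sigma)+(K+1)\Delta_i(\sigma)$.

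Let $\pi=[\pi_i]\in\cS$ and $\sigma=[p_i(\pi_i)]$. Minimality gives
\[
d(\pi,\sigma)+(K+1)\Delta(\sigma)\leq d(\pi,h)\qquad\text{for all }h\in H.
\]
By (R3) we may choose $h$ with $d(\sigma,h)\leq K\Delta(\sigma)$. The right side is then at most $d(\pi,\sigma)+K\Delta(\sigma)$, so $\Delta(\sigma)=0$ and $\sigma\in H$. If $\pi\in H$, the choice $h=\pi$ gives $\sigma=\pi$. Hence $H$ consists exactly of the elements represented by families from the images of the $p_i$.

Let $H_i$ be a maximal subset of the image of $p_i$ with pairwise distances greater than $\delta$. Every element of $H$ is within $\delta$ of an element represented in $\prod_iH_i$, and so equals it by (R1). Two families in $\prod_iH_i$ represent the same element only if they agree for almost all $i$. We thus have a bijection $\palg{\U}H_i\to H$.

For $g,h\in H_i$, let $g*h$ be an element of $H_i$ nearest to $gh$. Since $H$ is closed under products, $[g_i*h_i]=[g_i][h_i]$ for all $g_i,h_i\in H_i$. The bijection is therefore multiplicative, and almost all $(H_i,*)$ are groups by \L o\'s's theorem.
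\end{proof}

\subsection{The order of the finite models}

We now show that the finite models have the order that a regular action would require.

\begin{proposition}\label{prop:count}
The groups of Lemma~\ref{lem:model} satisfy $|H_i|/|X_i|\to1$.
\end{proposition}

\begin{proof}
Represent each $s\in S$ by elements of the $H_i$, fix representatives of $\iota$, and omit the index $i$ on these. Below, $g,h$ are uniformly distributed in $H_i$ and $x,y$ in $X_i$. Applying Lemma~\ref{lem:model} and (R2) to pairs that attain the maxima, we get
\begin{equation}\label{eq:uniform}
\max_{g,h}d(g*h,gh)=o(1),\qquad \max_{g,h}d(gh',h'g)=o(1).
\end{equation}
For fixed $x$, let $\nu_x$ be the distribution of the point $gx$, and put $f(x)=\|\nu_x-\mu\|_1$.

\smallskip
\emph{Step 1: $\E_xf(x)=o(1)$.}
For $s\in S$, the element $g*s$ is uniform in $H_i$. So $g(sx)$ and $(g*s)x$ have distributions $\nu_{sx}$ and $\nu_x$, and
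\begin{equation}\label{eq:invariant}
\E_x\|\nu_{sx}-\nu_x\|_1\leq2\,\E_g\,d(gs,g*s)=o(1).
\end{equation}
To apply ergodicity, we round these $\ell^1$-distances to a random set, a familiar device in the theory of cut metrics \cite{DL}. Choose independent numbers $u_z$, $z\in X_i$, uniformly in $[0,2]$, and put
\[
B=\{x\in X_i\mid u_z<\nu_x(z)\text{ for an odd number of }z\}.
\]
The set $B$ contains exactly one of $x,y$ if and only if an odd number of the $u_z$ fall between $\nu_x(z)$ and $\nu_y(z)$. The probability of this event is
\[
P(x,y)=\frac12\Bigl(1-\prod_z\bigl(1-|\nu_x(z)-\nu_y(z)|\bigr)\Bigr).
\]
With $D=\|\nu_x-\nu_y\|_1\in[0,2]$, we obtain
\begin{equation}\label{eq:cut}
\tfrac15D\leq\tfrac12(1-e^{-D})\leq P(x,y)\leq\tfrac12D.
\end{equation}
Write $\partial(B)=\sum_{s\in S}\mu(sB\triangle B)$. By \eqref{eq:invariant} and \eqref{eq:cut},
\[
\eps_i:=\E_B\,\partial(B)=\sum_{s\in S}\E_xP(x,sx)=o(1).
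\]
By Markov's inequality, $\partial(B)\leq\sqrt{\eps_i}$ with probability $1-o(1)$. By (R4), the maximum of $\mu(A)(1-\mu(A))$ over all sets $A$ with $\partial(A)\leq\sqrt{\eps_i}$ is $o(1)$. Consequently
\[
\tfrac15\,\E_{x,y}\|\nu_x-\nu_y\|_1\leq\E_{x,y}P(x,y)=2\,\E_B\bigl[\mu(B)(1-\mu(B))\bigr]=o(1).
\]
Each $g$ is a permutation, so $\E_y\nu_y=\mu$. Hence $f(x)\leq\E_y\|\nu_x-\nu_y\|_1$, and Step~1 follows.

\smallskip
\emph{Step 2: the lower bound.}
The measure $\nu_x$ is supported on at most $|H_i|$ points, so $f(x)\geq1-|H_i|/|X_i|$ for every $x$. By Step~1, $|H_i|\geq(1-o(1))|X_i|$.

\smallskip
\emph{Step 3: the upper bound.}
For fixed $x$, the distribution of $h'x=\iota h\iota^{-1}x$ is at $\ell^1$-distance $f(\iota^{-1}x)$ from $\mu$. Put
\[
e(g,x)=\mathbb P_h[gh'x\neq h'gx]+f(\iota^{-1}x).
\]
By \eqref{eq:uniform} and Step~1, we can fix $x$ with $\E_g\,e(g,x)=o(1)$. Suppose that $g_1x=g_2x$. Then $g_1h'x=g_2h'x$ whenever both $g_1$ and $g_2$ commute with $h'$ at $x$. Thus
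\[
d(g_1,g_2)\leq\mathbb P_h[g_1h'x\neq g_2h'x]+f(\iota^{-1}x)\leq e(g_1,x)+e(g_2,x).
\]
Distinct elements of $H_i$ are more than $\delta$ apart, so $g\mapsto gx$ is injective on $\{g\mid e(g,x)\leq\delta/2\}$. By Markov's inequality this set has $(1-o(1))|H_i|$ elements. Hence $(1-o(1))|H_i|\leq|X_i|$.
\end{proof}

\section{The first order theory of alternating groups}

The facts in this section are classical in substance; compare \cite{EHST} and \cite[Section 4]{AT24}. Because we may use parameters, a point stabilizer can be defined directly.

Let $\U$ and $\V$ be ultrafilters, indexed by $i$ and $j$. We say that a prime $p$ \emph{divides $(k_i)$} if it divides almost all $k_i$.

\begin{lemma}\label{lem:alt}
Suppose that $k_i\to\infty$ and that $H_j$ are finite groups with $\palg{\V}H_j\cong\palg{\U}\Alt(k_i)$. Then there are $m_j\geq1$ with $H_j\cong\Alt(m_j)$ for almost all $j$, and the same odd primes divide $(m_j)$ and $(k_i)$.
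\end{lemma}

\begin{proof}
For elements $c_1,\dots,c_5$ of a group $G$, let $Q$ be the set of those $g\in G$ for which each of $gc_1g^{-1}$ and $gc_2g^{-1}$ commutes with at most one of $c_1,\dots,c_5$.

If $G=\Alt(k)$ with $k\geq11$ and $c_t=(1\ \,2t\ \,2t{+}1)$, then $Q$ is the stabilizer of $1$. Indeed, two $3$-cycles commute exactly when their supports are equal or disjoint. If $g(1)=1$, both conjugates move $1$, so each commutes with at most one $c_t$. If $g(1)\neq1$, one of them fixes $1$, since their supports meet only in $g(1)$. Its support meets the supports of at most three $c_t$, so it commutes with at least two.

Quantifying over cosets by means of representatives, we can express each of the following by a first order formula in $c_1,\dots,c_5$:
\begin{enumerate}[\rm(i)]
\item $Q$ is a subgroup, and $G$ acts faithfully on $G/Q$;
\item every $3$-cycle of $G/Q$ is induced by an element of $G$, and no transposition is;
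\item some $g$ with $g^p=1$ has no fixed point on $G/Q$ (one formula for each odd prime $p$).
\end{enumerate}
A finite group satisfying (i) and (ii) is $\Alt(G/Q)$, and it then satisfies (iii) exactly when $p$ divides $|G/Q|$. Now transport the five parameters through the given isomorphism and apply \L o\'s's theorem on both sides.
\end{proof}

\section{The main theorem}

\subsection{Recovering the left-right action}

The results above combine as follows.

\begin{theorem}\label{thm:main}
Let $k_i\to\infty$ along $\U$ and $l_j\to\infty$ along $\V$. If
\[
\pmet{\U}\Sym(k_i!/2)\cong\pmet{\V}\Sym(l_j!/2)
\]
as abstract groups, then $\palg{\U}\Alt(k_i)\cong\palg{\V}\Alt(l_j)$, and the same odd primes divide $(k_i)$ and $(l_j)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:kassabov} and Lemma~\ref{lem:regular}, the first metric ultraproduct has a rigid subgroup isomorphic to $\palg{\U}\Alt(k_i)$. Its image in the second is rigid. Lemma~\ref{lem:model} and Proposition~\ref{prop:count} therefore give finite groups $H_j$ with
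\[
\palg{\V}H_j\cong\palg{\U}\Alt(k_i)
\qquad\text{and}\qquad
\frac{|H_j|}{l_j!/2}\to1.
\]
By Lemma~\ref{lem:alt}, $H_j\cong\Alt(m_j)$ for almost all $j$, where $(m_j)$ and $(k_i)$ have the same odd prime divisors. Since $m_j!/l_j!\to1$, we have $m_j=l_j$ for almost all $j$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Fix a non-principal ultrafilter $\U$ on $\mathbb N$. For a set $P$ of odd primes we take, as in \cite{AT26}, the sequence
\[
k_n(P)=2^n\prod_{p\in P,\ p\leq n}p\qquad(n\geq1).
\]
The odd primes dividing $(k_n(P))$ are exactly those in $P$. By Theorem~\ref{thm:main}, the $2^{\aleph_0}$ groups $\cS_P=\pmet{\U}\Sym(k_n(P)!/2)$ are pairwise non-isomorphic. The map $n\mapsto k_n(P)!/2$ is injective, so it sends $\U$ to a non-principal ultrafilter $\U_P$, and $\cS_P\cong\pmet{\U_P}(\Sym(n),d_n)$.
\end{proof}

\begin{corollary}\label{cor:theories}
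The metric groups $\cS_P$ are pairwise not elementarily equivalent. In particular, the continuous first order theory of $(\Sym(n),d_n)$ does not converge.
\end{corollary}

\begin{proof}
Elementarily equivalent metric structures have isomorphic ultrapowers, by the Keisler--Shelah theorem \cite[Theorem 5.7]{BBHU}. An ultrapower of $\cS_P$ is the metric ultraproduct of the same groups $\Sym(k_n(P)!/2)$ along a product ultrafilter. Along that ultrafilter we still have $k_n(P)\to\infty$, with the same prime divisors. Theorem~\ref{thm:main} was proved for arbitrary index sets, so it recovers $P$ from the ultrapower. If the theory of $(\Sym(n),d_n)$ converged, all $\cS_P$ would have the limit theory.
\end{proof}

\end{document}
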